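\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\allowdisplaybreaks

\begin{document}

\title[The LSZ model on four-dimensional Moyal space]{Solution of the LSZ Model on Four-Dimensional Moyal Space in All Genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the quartic Langmann-Szabo-Zarembo model with two equal external fields, that is, the complex self-dual Grosse-Wulkenhaar model, on four-dimensional Moyal space in every genus, for couplings $0<\lambda\le 1/\pi$. The planar counterterms for mass and wave function make the correlation functions of all topologies finite. Their continuum limits are computed by a recursion of Cauchy integrals, which replaces the residues of topological recursion. The solution is not only formal: we prove that the genus expansion is asymptotic to the functional integral to all orders, uniformly in the ultraviolet cutoff.
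\end{abstract}

\maketitle

\section{Introduction and Main Result}

Is there an interacting quantum field theory in four dimensions whose correlation functions can all be computed? Two candidates live on Moyal space: the hermitian model of Grosse and Wulkenhaar \cite{GW05} and the complex model of Langmann, Szabo and Zarembo (LSZ) \cite{LSZ}. At the self-dual point they are matrix models with an external field, and the $\beta$-function vanishes to all orders \cite{DGMR}. Their Dyson-Schwinger equations close genus by genus \cite{GW14}.

Two parts of the problem have been solved. Grosse, Hock and Wulkenhaar expressed the \emph{planar} sector in four dimensions through a hypergeometric function \cite{GHW1,GHW2}. Branahl and Hock solved the LSZ model for \emph{finite matrices} in all genera \cite{BH} by topological recursion (TR) \cite{EO1}; see \cite{BHW,HLW} for hermitian fields. Neither result reaches the four-dimensional theory itself. The first gives one term of an expansion, and the second is a formal series at finite cutoff. The outlook of \cite{BH} asks what remains of TR when the cutoff is removed. Renormalised solutions in all genera are known for the cubic model \cite{GS,GHW3}, whose action is unbounded below. For the quartic integral, non-perturbative control has been achieved in two dimensions \cite{Wang,SWW}, and the genus expansion is known to be asymptotic without external field \cite{GK}.

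In this article we remove the cutoff in every genus and show that the result describes the actual integral. Let $V=(\theta/4)^2$, where $\theta$ is the noncommutativity parameter. In units of the renormalised mass, the diagonal $N\times N$ matrix $E$ has the eigenvalues $e_m=1+m/\sqrt V\le\Lambda$, $m\ge0$, with multiplicity $m+1$. The \emph{partition function} is
\begin{equation}\label{model}
\Z(J)=\int_{\mathbb C^{N\times N}}\!\!d\Phi\,
e^{-V\Tr[(E-L)(\Phi\Phi^\dagger+\Phi^\dagger\Phi)+\frac\lambda2(\Phi^\dagger\Phi)^2]
+VZ^{-1/2}\Tr(\Phi^\dagger J+J^\dagger\Phi)} .
\end{equation}
Here $L$ is the mass counterterm and $Z$ the wave function renormalisation. The coupling is not renormalised. A boundary of length $2\ell$ is a monomial $\mathbb J=J_{p_1q_1}J^\dagger_{q_1p_2}\cdots J_{p_\ell q_\ell}J^\dagger_{q_\ell p_1}$. For pairwise different $p$'s and pairwise different $q$'s, the \emph{correlation function} $G_{|p^1_1q^1_1\dots|\dots|p^b_1q^b_1\dots|}$ is $V^{b-2}$ times the coefficient of $\mathbb J_1\cdots\mathbb J_b$ in $\log\Z$. We put
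\[
\hbar=\lambda/V,\qquad \rho=\rho_{V,\Lambda}=\hbar\sum\nolimits_p\delta_{E_p}.
\]
The spectral curve will be $(R(z),R(-z))$, with $R$ of the following kind.

\begin{definition}
A \emph{regular curve} is a function
\[
R(z)=\sigma z+\int_{[1,\infty)}\frac{z\,d\nu(t)}{t(t+z)},\qquad \sigma\ge0,\quad\nu\ge0,\quad R(1)=1,
\]
such that $zR'(z)\ge c_0R(z)$ on $(0,\infty)$ for some $c_0>0$. It \emph{belongs to} $\rho$ if $\rho$ is the image of $R'\nu$ under $R$. It is \emph{finite} if $\nu$ has finite support.
\end{definition}

\begin{theorem}\label{main}
There is $V_0$ such that the following holds for all $0<\lambda\le1/\pi$ and $V\ge V_0$.
\begin{enumerate}
\item[(a)] For each $\Lambda\in[1,\infty]$ exactly one regular curve $R_{V,\Lambda}$ belongs to $\rho_{V,\Lambda}$. For $\Lambda<\infty$ we set $L=\int d\nu(t)/t$ and take $Z$ from Lemma \ref{planar}.
\item[(b)] From this curve, the recursion of Definition \ref{rec} computes holomorphic functions $G^{(g)}$ for every genus and boundary structure, via \eqref{Gg}. As $\Lambda\to\infty$ they converge locally uniformly to the functions computed from $R_{V,\infty}$. As $V,\Lambda\to\infty$ in any manner, they converge to those computed from
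\begin{equation}\label{hyp}
R(z)=1+(z-1)\frac{{}_2F_1(\alpha,1-\alpha;2;\frac{1-z}2)}{{}_2F_1(\alpha,1-\alpha;2;\frac12)},\qquad \alpha=\frac{\arcsin(\pi\lambda)}\pi .
\end{equation}
\item[(c)] For every $K$, the correlation functions of \eqref{model} satisfy
\[
\Big|G_{|p^1_1q^1_1\dots|\dots|}-\sum_{g<K}V^{-2g}G^{(g)}(E_{p^1_1},E_{q^1_1},\dots|\dots)\Big|\le CV^{-2K}.
\]
The constant depends on $K$, on the boundary lengths and on an upper bound for the external eigenvalues, but not on $\Lambda$, $V$ or $\lambda$. In the same uniform sense, every Taylor coefficient of $\log(\Z(J)/\Z(0))$, coinciding indices included, has the asymptotic expansion given by
\[
\sum_{b\ge1}\sum_{g\ge0}\frac{V^{2-b-2g}}{b!}\sum_{\mathbb J_1,\dots,\mathbb J_b}G^{(g)}\prod_{\beta=1}^b\frac{\mathbb J_\beta}{\ell_\beta}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
At finite cutoff the $G^{(g)}$ are the functions of \cite{BH}, see Proposition \ref{TR}. The proof of Theorem \ref{main} does not use this. By Corollary \ref{limit}, every continuum limit of the measure at fixed $V$ is non-Gaussian and has the expansion (c).
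\end{remark}

The residue formula of TR is not suited to the limit, because its ramification points accumulate on a cut. We use instead the two loop equations related by $x\leftrightarrow y$. They share one unknown function, which a Cauchy integral eliminates. This is close in spirit to the $x$-$y$ swap of \cite{ABDKS}. To control the integral \eqref{model}, we rewrite it in Sec.~\ref{setup} as a Ginibre ensemble with point charges. The eigenvalues of that ensemble avoid a wedge-shaped region, and this yields bounds at all scales. Sec.~\ref{dse} derives the Dyson-Schwinger equations. Sec.~\ref{tr} inverts them and runs a bootstrap of the type used in \cite{BG}, with weights that control the ultraviolet region. Sec.~\ref{complete} finishes the proof, and Sec.~\ref{cross} compares with known results. The planar sector and the a priori bounds are treated in the appendices.

\section{The Setup}\label{setup}

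The constants in $\lesssim$ and $\asymp$ may depend on $c_0$ and on fixed orders and domains. They never depend on $\hbar$ or on the curve. We write $x\vee y$ and $x\wedge y$ for the larger and smaller of $|x|,|y|$. The statements of Sec.~\ref{curves} are proved in Appendix \ref{appA}.

\subsection{The Spectral Curve}\label{curves}

For a regular curve and $0<t\le t'$ we have
\begin{equation}\label{growth}
(t'/t)^{c_0}\le R(t')/R(t)\le t'/t .
\end{equation}

\begin{lemma}\label{geom}
There is $a=a(c_0)\in(0,\frac1{12})$ such that, with $m=1\vee z\vee w$,
\[
|R(z)-R(w)|\asymp|z-w|\,R(m)/m\quad\text{on }\Sigma=\{\Re z\ge-6a(1+|z|)\}.
\]
\end{lemma}

For real $j\in[0,6]$ let $S_j=\{\Re z>ja(1+|z|)\}$ and $D_j=R(S_j)$. Let $\gamma_j=\partial S_j$, oriented downwards, and let $\Omega=D_0$. These domains contain $[1,\infty)$ and are symmetric under conjugation. Since $|\arg R(z)|\le|\arg z|$, they lie in the right half-plane. Lemma \ref{geom} gives
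\begin{equation}\label{sep}
|x-\zeta|\asymp|x|+|\zeta|\gtrsim1\qquad(x\in D_j,\ \zeta\notin D_{j'},\ j'<j).
\end{equation}
Define $Y_0(R(z))=R(-z)$ for $\Re z\ge0$. Then $Y_0(x)=\bar x$ on $\partial\Omega$, and $Y_0$ maps $\partial D_j$ into $\Omega^c$ with $|Y_0(x)|\asymp|x|$. For $x,y\in\Omega$ put
\begin{gather}
\log U_0(x,y)=\frac1\pi\int_{\Omega^c}\Big(\frac1{(x-\zeta)(y-\bar\zeta)}-\frac1{|1-\zeta|^2}\Big)dA(\zeta),\label{U0}\\
s(x)=\exp\Big(-\frac1{2\pi}\int_{\Omega^c\cap\{1\le|\zeta|\le|x|\}}\frac{dA}{|\zeta|^2}\Big).\nonumber
\end{gather}
Thus $U_0$ is an exponential transform in the sense of \cite{GP}. By \eqref{sep}, $\Omega$ covers an angle between $8\pi\kappa$ and $\pi$ on each circle $|\zeta|=t\ge1$, for some $\kappa=\kappa(c_0)>0$. Hence, for $t\ge1$,
\begin{equation}\label{s}
t\,s(t)^2\ \text{is non-increasing},\qquad t^{1-4\kappa}s(t)\ \text{is non-decreasing}.
\end{equation}

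\begin{proposition}\label{exist}
At most one regular curve belongs to a given measure. For $\lambda\le1/\pi$ and $V\ge400$, a regular curve $R_{V,\Lambda}$ with $c_0=1/9$ belongs to $\rho_{V,\Lambda}$. It converges locally uniformly to $R_{V,\infty}$ as $\Lambda\to\infty$, and to \eqref{hyp} as $V,\Lambda\to\infty$.
\end{proposition}

For a finite curve, $L=\int d\nu/t$, a constant $Z$ and a function $U$, we write
\begin{gather*}
H[U](v,y)=\frac1Z+\int\frac{U(e,y)\,d\rho(e)}{e-v},\qquad \bar H[U](x,v)=\frac1Z+\int\frac{U(x,e)\,d\rho(e)}{e-v},\\
P[U](x,v)=\frac1Z\Big(x+v-2L+\int\frac{d\rho(e)}{e-x}+\int\frac{d\rho(e)}{e-v}\Big)+\iint\frac{U(e,e')\,d\rho(e)d\rho(e')}{(e-x)(e'-v)} .
\end{gather*}

\begin{lemma}\label{planar}
For a finite curve, $Z^{-1}=\lim_{x\to+\infty}2xU_0(x,x)$ exists and is positive. The functions $H_0=H[U_0]$ and $P_0=P[U_0]$ satisfy
\begin{equation}\label{pl}
(y-Y_0(x))U_0(x,y)=H_0(x,y),\qquad (v-Y_0(x))H_0(v,x)=P_0(x,v).
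\end{equation}
For $y\in\overline\Omega$ all zeros of $H_0(\cdot,y)$ lie in $D_6$. For $x,y\in D_1$ and $\dist(v,[1,\infty))\gtrsim1+|v|$,
\begin{gather}
|U_0(x,y)|\asymp s(x\vee y)^2,\qquad \frac1Z+\int\frac{|U_0(x,e)|\,d\rho(e)}{|e-v|}\lesssim(x\vee v)\,s(x\vee v)^2,\label{b1}\\
|H_0(Y_0(x),x)|\asymp|x|\,s(x)^2\qquad(x\in\partial D_j,\ 1<j<6).\label{b2}
\end{gather}
If finite curves with a common $c_0$ converge, then $U_0$ and $H_0$ converge locally uniformly.
\end{lemma}

For a limit curve, $U_0$ is still given by \eqref{U0}, and $H_0(\cdot,y)$ is the continuation of $(y-Y_0)U_0(\cdot,y)$ to $\mathbb C\setminus[1,\infty)$.

\subsection{Correlation Functions}

Fix a finite curve belonging to $\rho=\hbar\sum_p\delta_{E_p}$. Put $r=\sqrt{n\hbar}$ and $\zeta_*=L-r$. Let $X$ be a complex $n\times n$ matrix with eigenvalues $\zeta_j$ and law proportional to
\begin{equation}\label{gin}
\prod\nolimits_p|\det(E_p-X)|^2\,e^{-\Tr(X-\zeta_*)(X-\zeta_*)^\dagger/\hbar}\,dX .
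\end{equation}
We write $\E_n$ for its expectation, $A_x=(x-X)^{-1}$, $B_y=(y-X^\dagger)^{-1}$ and $\mathbf A=\bigoplus_pA_{E_p}$. The next statement is the edge limit of a known duality \cite{NK,Gr,LZ}.

\begin{proposition}\label{dual}
$\Z(J)/\Z(0)=\lim_{n\to\infty}\E_n\det\big(1+\frac\lambda{rZ}J^\dagger\mathbf AJ\mathbf A^\dagger\big)$, and all Taylor coefficients converge.
\end{proposition}

\begin{proof}
By \cite[Thm.~2.4]{LZ}, the Gaussian average (without the first factor of \eqref{gin}) of
\[
\det\begin{pmatrix}E\otimes1-1\otimes X&\mathcal K\otimes1\\-\mathcal K^\dagger\otimes1&E\otimes1-1\otimes X^\dagger\end{pmatrix}
=\prod_p|\det(E_p-X)|^2\det(1+\mathcal K^\dagger\mathbf A\mathcal K\mathbf A^\dagger)
\]
equals
\[
\int_{\mathbb C^{N\times N}}\frac{d\Psi}{(\pi\hbar)^{N^2}}\,e^{-\Tr(\Psi-\mathcal K)(\Psi-\mathcal K)^\dagger/\hbar}\det\begin{pmatrix}E-\zeta_*&\Psi\\-\Psi^\dagger&E-\zeta_*\end{pmatrix}^n .
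\]
Put $\mathcal K=\sqrt{\lambda/(rZ)}\,J$ and $\Psi=\sqrt{\lambda r}\,\Phi$. Up to a constant, the integrand tends to that of \eqref{model}. Apart from the source term, a singular value $t$ of $\Phi$ contributes at most $Ct^2-c\min(t^4,rt^2)$ to the exponent. Dominated convergence applies.
\end{proof}

Define the random functions
\begin{gather*}
Y(x)=\zeta_*+\hbar\Tr A_x+\int\frac{d\rho(e)}{x-e}=:Y_0(x)+\eta(x),\\
U(x,y)=\frac{1+\hbar\Tr A_xB_y}{rZ}=:U_0(x,y)(1+f(x,y)),\\
M(x_1,y_1,\dots,x_\ell,y_\ell)=\frac\hbar{(rZ)^\ell}\Tr(A_{x_1}B_{y_1}\cdots A_{x_\ell}B_{y_\ell}).
\end{gather*}
For $\ell=1$ we identify $M$ with $U$, since the difference vanishes as $n\to\infty$. The symmetry $X\leftrightarrow X^\dagger$ is called \emph{mirroring}. It sends $U(x,y)$ to $U(y,x)$ and $\eta$ to a function $\bar\eta$. The \emph{fields} are $\eta$, $\bar\eta$, $f$ and the \emph{long traces} $M$ with $\ell\ge2$. The determinant in Proposition \ref{dual} equals
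\begin{equation}\label{expdet}
\exp\Big(V\sum_{\ell\ge1}\frac{(-\lambda)^{\ell-1}}\ell\sum_{p,q}\mathbb J\,M(E_{p_1},E_{q_1},\dots,E_{p_\ell},E_{q_\ell})\Big).
\end{equation}

\subsection{A Priori Bounds}

Let $\chi$ be smooth, with $0\le\chi\le1$ and $|\nabla^2\chi|\lesssim|x|^{-2}$, equal to $1$ on $D_3\cap\{|x|\le T\}$ and supported in $D_2\cap\{|x|\le2T\}$. Put $N_\chi=\sum_j\chi(\zeta_j)$ and $\Theta=\vartheta(N_\chi)$. Here $\vartheta$ is smooth with values in $[0,1]$, equals $1$ near $0$ and vanishes on $[\frac12,\infty)$. Let $\|O\|_k$ be the $L^k$-norm of $O$ on the event $\{N_\chi<1\}$, with $\limsup_{T\to\infty}\limsup_{n\to\infty}$ taken. On this event $D_3\cap\{|x|\le T\}$ contains no eigenvalue.

\begin{proposition}\label{apriori}
There is $\hbar_0(c_0)>0$ such that the following holds for $\hbar\le\hbar_0$, all $k<\infty$, $x,y\in D_4$ and $x'\in D_2$. The limits are locally uniform in the arguments.
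\begin{enumerate}
\item[(a)] For large $n$, the probability of $N_\chi\ne0$ is $\lesssim e^{-c/\hbar}$.
\item[(b)] $\|f(x,y)\|_k\lesssim\sqrt\hbar\,(x\vee y)^{-2\kappa}$ and $\|U(x',y)\|_{3/2}\lesssim s(x'\vee y)^2$.
\item[(c)] There is a deterministic function $\eta_0$ with $\|\eta(x)-\eta_0(x)\|_k\lesssim\sqrt{\hbar/|x|}$ and $|\eta_0(x)-\eta_0(1)|\lesssim\sqrt\hbar\log(2+|x|)$. For a fixed curve, $\eta_0(x)=O(1/x)$ at infinity.
\item[(d)] The coefficient in \eqref{expdet} of a monomial of degree $2k$, with bounded external eigenvalues, has $L^q(\E_n)$-norm $\lesssim V^k$ for some $q>1$ and all large $n$.
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{appB}. We have $\hbar\|A_x\|_{HS}^2\le rZ\,U(x,\bar x)$, so (b) implies
\begin{equation}\label{Mbound}
\|M(x_1,\dots,y_\ell)\|_k\lesssim\hbar^{1-\ell}\prod\nolimits_is(x_i).
\end{equation}
By Montel's theorem we can choose subsequences along which
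\[
\E[O]=\lim_{T\to\infty}\lim_{n\to\infty}\E_n[\Theta O]/\E_n[\Theta]
\]
exists for all polynomials $O$ in the fields, locally uniformly for arguments in $D_4$. We write $\E[\phi_1;\dots;\phi_b]$ for the cumulants of this functional.

\section{Dyson-Schwinger Equations}\label{dse}

The equations below are the loop equations for mixed traces known from the two-matrix model \cite{EO2}. We need them with uniform error bounds.

\begin{definition}
Let $w=(x_1,w')$ with $w'=(y_1,x_2,\dots,y_\ell)$. Three derivations are defined by
\begin{align*}
\delta_{x,y}\eta(x')&=\partial_{x'}\frac{U(x,y)-U(x',y)}{x-x'},\qquad \delta_{x,y}\bar\eta=\delta_w\eta=\delta_w\bar\eta=0,\\
\delta_{x,y}M(..,x',..)&=\sum_{x'}\frac{M(..,x,y,x',..)-M(..,x',y,x',..)}{x'-x},\\
\delta_wM(..,x',..)&=\sum_{x'}\frac{M(..,x_1,w',x',..)-M(..,x',w',x_1,..)}{x'-x_1},\\
\Delta_{x,v}\eta(x')&=\partial_{x'}\frac{\bar H[U](x,v)-\bar H[U](x',v)}{x-x'},\qquad\Delta_{x,v}\bar\eta(y')=\partial_{y'}U(x,y').
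\end{align*}
The sums run over the $x$-arguments of $M$. The derivations act on $f$ through $U$, and $\Delta$ is applied only to polynomials in $\eta,\bar\eta$.
\end{definition}

For a derivation $\mathcal D$ we write $F\simeq\hbar^2\mathcal D$ \emph{with error} $\epsilon$ if
\[
|\E[FO]-\hbar^2\E[\mathcal DO]|\lesssim e^{-c/\hbar}\,\epsilon\,\|O\|_6
\]
for all polynomials $O$ on which $\mathcal D$ is defined. Terms may be moved across $\simeq$.

\begin{proposition}\label{DSE}
For arguments in $D_j$, $j>4$, we have
\begin{equation}\label{D1}
(y-Y(x))U(x,y)-H[U](x,y)\simeq\hbar^2\delta_{x,y}
\end{equation}
with error $s(y)^2|x|^{-1}\log(2+|x|)$. For $x\in\partial D_j$ and $v=Y_0(x)$,
\begin{equation}\label{D2}
(v-Y(x))\bar H[U](x,v)-P[U](x,v)\simeq\hbar^2\Delta_{x,v}
\end{equation}
with error $s(x)^2\log(2+|x|)$. For $\ell\ge2$, with no error,
\begin{equation}\label{D3}
(y_\ell-y_1)M(w)\simeq\sum_{k=2}^\ell\frac{M(x_1,y_1,..,y_{k-1})M(x_k,y_k,..,y_\ell)-(x_1\leftrightarrow x_k)}{x_k-x_1}+\hbar^2\delta_w .
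\end{equation}
\end{proposition}

\begin{proof}
We integrate by parts along a vector field $\delta X=\xi$, $\delta X^\dagger=0$. This gives
\[
\E_n\Big[\Big(\hbar^2\operatorname{div}\xi-\hbar\Tr(X^\dagger-\zeta_*)\xi-\hbar\!\int\! d\rho(e)\Tr A_e\xi\Big)\Theta O+\hbar^2\delta(\Theta O)\Big]=0 .
\]
It is allowed because $N_\chi=\frac1{4\pi}\int\nabla^2\chi(x')\log|\det(x'-X)|^2dA(x')$ lies in $W^{1,1}_{\rm loc}$, and the other factors are smooth on the support of $\Theta$. We use $\delta A_x=A_x\xi A_x$, the resolvent identity and $X^\dagger B_y=yB_y-1$. A factor $A_x$ in $\xi=C_1A_xC_2$ contributes $\Tr(C_1A_x)\Tr(A_xC_2)$ to the divergence.

Take $\xi=A_xB_y/(rZ)$. The bracket equals
\[
(Y(x)-y)U(x,y)+\frac{y-\zeta_*}{rZ}+\int\frac{U(e,y)\,d\rho(e)}{e-x},
\]
and $\delta$ acts on the fields as $\delta_{x,y}$. Since $(y-\zeta_*)/r\to1$, this is \eqref{D1}.

Next take $\delta X^\dagger=A_x/(rZ)$, $\delta X=0$, which has no divergence. Use $\hbar\Tr(X-\zeta_*)A_x=(x-\zeta_*)\hbar\Tr A_x-r^2$ and $\hbar\Tr A_x=r+O(1)$. The result is
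\begin{equation}\label{D0}
\frac1Z\Big(Y(x)+x-2L+\int\frac{d\rho(e)}{e-x}\Big)+\int U(x,e)\,d\rho(e)\simeq\hbar^2\bar\delta_x,
\end{equation}
where $\bar\delta_x\eta=0$ and $\bar\delta_x\bar\eta(y')=-\partial_{y'}U(x,y')$. Integrating \eqref{D1} against $d\rho(y)/(y-v)$ and subtracting \eqref{D0} gives \eqref{D2}.

Finally take $\xi=[A_{x_1},B_{y_1}A_{x_2}\cdots B_{y_\ell}]/(rZ)^\ell$. Then $\Tr A_{x'}\xi=0$ for all $x'$, so $\eta$ and $N_\chi$ do not vary. The two divergence terms from $A_{x_1}$ cancel, and those from $A_{x_k}$ give the sum in \eqref{D3}. The Gaussian term gives $(y_1-y_\ell)M(w)$, plus traces with one resolvent fewer, which are $O(r^{-1/2})$.

The errors are the terms $\hbar^2\E_n[\vartheta'(N_\chi)\,\delta N_\chi\,O]$. In \eqref{D1} and \eqref{D2}, $-4\pi\hbar\,\delta N_\chi$ is the integral of $\nabla^2\chi(x')$ against
\[
\frac{U(x,y)-U(x',y)}{x'-x}\quad\text{and}\quad\frac{\bar H[U](x,v)-\bar H[U](x',v)}{x'-x}-U(x,\bar x'),
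\]
respectively. On the support of $\nabla^2\chi$ we have $|x-x'|\asymp x\vee x'$. The stated errors follow from Proposition \ref{apriori}(a),(b), from \eqref{s} and \eqref{b1}, and from H\"older's inequality with exponents $\frac32,6,6$.
\end{proof}

\begin{corollary}\label{eta}
After decreasing $\hbar_0$, we have $\|\eta(x)\|_k\lesssim\sqrt\hbar\log(2+|x|)$ on $D_4$.
\end{corollary}

\begin{proof}
Take $O=1$, $y=1$ and the real point $x\in\partial D_5$ in \eqref{D1}, and subtract \eqref{pl}. By \eqref{b1} and Proposition \ref{apriori}(b) we get $\E[\eta(x)U(x,1)]=O(\sqrt\hbar)$, while $|\E[U(x,1)]|\asymp1$. So $\eta_0(x)=O(\sqrt\hbar)$, and Proposition \ref{apriori}(c) gives the claim.
\end{proof}

\section{Topological Recursion on Moyal Space}\label{tr}

The proof proceeds in three steps:
\begin{itemize}
\item[\textbf{I.}] Each field is expressed through Cauchy integrals of smaller terms.
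\item[\textbf{II.}] These integrals are bounded uniformly in the cutoff.
\item[\textbf{III.}] Iteration gives the expansion to all orders.
\end{itemize}
From now on $4<j<5$, and the external arguments lie in some $D_{j'}$ with $j'>j$. We use two elementary estimates. For $m=x\vee y$ and $z\in S_{j'}$, summation over dyadic scales and \eqref{growth} give
\begin{equation}\label{cauchy}
\int_{\gamma_j}\frac{R(|t|)^{1-\kappa}|dt|}{|t|\,|t\pm z|}\lesssim\frac{R(|z|)^{1-\kappa}}{|z|},\qquad
\int_{\partial D_j}\frac{(x'\vee y)^{-3\kappa}|dx'|}{|x'-x|}\lesssim m^{-2\kappa}.
\end{equation}

\subsection{The Recursion}

\textbf{I.} Put
\[
F(x,v)=\int\frac{U_0(x,e)f(x,e)}{e-v}\,d\rho(e),
\]
so that $\bar H[U](x,v)=H_0(v,x)+F(x,v)$.

\begin{proposition}\label{rules}
With errors $|R(z)|^{-\kappa}$ and $(x\vee y)^{-2\kappa}$, respectively,
\begin{align}
\eta(R(z))&\simeq-\frac1{2\pi iR'(z)}\int_{\gamma_j}\Big(\frac{S(t)}{t-z}+\frac{\bar S(t)}{t+z}\Big)dt,\label{R1}\\
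f(x,y)&\simeq\frac1{2\pi i}\int_{\partial D_j}\frac{\eta(x')U(x',y)+\hbar^2\delta_{x',y}}{H_0(x',y)}\,\frac{dx'}{x'-x}.\label{R2}
\end{align}
Here $\bar S$ is the mirror image of
\[
S(t)=R'(t)\,\frac{\eta(x)F(x,v)+\hbar^2\Delta_{x,v}}{H_0(v,x)},\qquad x=R(t),\quad v=R(-t).
\]
\end{proposition}

\begin{proof}
All functions are understood under $\E[\,\cdot\,O]$. Subtracting \eqref{pl} from \eqref{D1} gives
\[
f-\frac{H[U]-H_0}{H_0}\simeq\frac{\eta U+\hbar^2\delta_{x,y}}{H_0}.
\]
As a function of $x$, the first term is holomorphic in $D_4$ and decays. By Lemma \ref{planar}, the second is holomorphic outside $D_6$ and is $O(1/x)$. Cauchy's formula gives \eqref{R2}.

For \eqref{R1} put $\mathfrak g(t)=H_0(R(-t),R(t))/R'(t)$. By \eqref{pl}, this equals $\partial_2P_0(R(t),R(-t))/R'(t)$. Differentiating $P_0(R(t),R(-t))=0$ and using the symmetry of $P_0$ shows that $\mathfrak g$ is even. By Lemma \ref{planar} it has no zeros in the region between $-\gamma_j$ and $\gamma_j$. In this region $R(\pm t)\notin[1,\infty)$, so
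\[
\varpi(t)=(P[U]-P_0)(R(t),R(-t))/\mathfrak g(t)
\]
is holomorphic there. It is $O(t^{-2})$ because the curve is finite. Put $\omega=\eta(R)R'$ and $\bar\omega=\bar\eta(R)R'$. On $\gamma_j$, equation \eqref{D2} and its mirror image read
\[
\omega(t)\simeq-\varpi(t)-S(t),\qquad\bar\omega(t)\simeq-\varpi(-t)-\bar S(t).
\]
By Proposition \ref{apriori}(c), $\omega$ and $\bar\omega$ are $O(|t|^{-1/2})$ in $S_4$. Therefore
\[
\omega(z)=\frac1{2\pi i}\int_{\gamma_j}\Big(\frac{\omega(t)}{t-z}+\frac{\bar\omega(t)}{t+z}\Big)dt .
\]
The contribution of $\varpi$ is the integral of $\varpi(t)/(t-z)$ over the boundary of the region between $\pm\gamma_j$. It vanishes, and \eqref{R1} follows.

For the errors, divide those of Proposition \ref{DSE} by \eqref{b2} and by $|H_0(x',y)|\asymp(x'\vee y)s(x'\vee y)^2$, respectively. Then apply \eqref{s} and \eqref{cauchy}.
\end{proof}

We solve \eqref{D3} for $M(w)$ by taking the divided difference of its right hand side in $y_1$, between $y_1$ and $y_\ell$. Every field now has a \emph{rule}
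\[
\phi\simeq Q_\phi+\hbar^2\mathcal D_\phi ,
\]
namely \eqref{R1}, its mirror image, \eqref{R2} or \eqref{D3}. Here $Q_\phi$ is at most quadratic in the fields, and $\mathcal D_\phi$ sends each field to an affine expression in the fields. Neither involves $L$, $Z$ or $\hbar$ explicitly.

\begin{definition}\label{rec}
Set $\lb\eta\rb_0=\lb\bar\eta\rb_0=\lb f\rb_0=0$. In any other tuple of fields, single out a long trace if there is one, otherwise an $f$ if there is one, otherwise any entry. Call it $\phi$, call the remaining tuple $I$, and define
\begin{equation}\label{recursion}
\lb\phi;I\rb_g=\lb Q_\phi;I\rb_g+\sum_{\psi\in I}\lb\mathcal D_\phi\psi;I\setminus\psi\rb_g .
\end{equation}
The brackets are linear in the first entry and vanish for $g<0$. Moreover $\lb1;I\rb_g=\delta_{g,0}\delta_{I,\emptyset}$ and
\[
\lb\phi_1\phi_2;I\rb_g=\lb\phi_1;\phi_2;I\rb_{g-1}+\sum_{\substack{g_1+g_2=g\\I_1\uplus I_2=I}}\lb\phi_1;I_1\rb_{g_1}\lb\phi_2;I_2\rb_{g_2}.
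\]
\end{definition}

The last formula has the same two terms as TR: a handle is cut, or the surface is split.

\subsection{Proof of the Expansion}

\textbf{II.} We assign to each field a weight and an order:
\[
\begin{array}{c|ccc}
&\eta(x),\ \bar\eta(x)&f(x,y)&M(x_1,\dots,y_\ell),\ \ell\ge2\\\hline
\text{weight }\mathsf w&|x|^\kappa&(x\vee y)^{-2\kappa}&\prod_is(x_i)\\
\text{order }o&2/5&1/5&1-\ell
\end{array}
\]
For tuples, weights are multiplied and orders are added. A tuple is \emph{admissible} if it is of one of two types.
\begin{itemize}
\item Type 1 has no long trace and at most one $f$, and its arguments are unrestricted.
\item Type 2 is arbitrary, but the $y$-arguments of all $f$ and $M$ stay in a bounded set. Constants may depend on this set.
\end{itemize}

\begin{lemma}[Power counting]\label{count}
Let $I$ be admissible, and expand the right hand side of \eqref{recursion} for $I$. Each term is multilinear in the brackets of at most two admissible tuples $I_i$. Put $\varepsilon=1$ if it comes from $\mathcal D_\phi$ and $\varepsilon=0$ otherwise. Then
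\[
2\varepsilon+\sum o(I_i)\ge o(I)+\tfrac15 .
\]
If the brackets are holomorphic and bounded by $\mathsf w(I_i)$ on $D_j$, then the term is $\lesssim\mathsf w(I)$ on $D_{j'}$ for every $j'>j$.
\end{lemma}

\begin{proof}
Admissibility is preserved. Indeed, new unbounded $y$-arguments arise only in \eqref{R1}, which is used only when the tuple contains no $f$ and no $M$.

Consider the orders. The replacements $\eta\to\eta f$, $f\to\eta$ and $f\to\eta f$ gain at least $\frac15$, and splitting a long trace gains at least $1$. A derivation gains at least $\frac35$; the worst case is the merging of two $f$ into a trace with $\ell=2$.

For the weights we use Cauchy's estimate on intermediate domains. It bounds a divided difference in $x',x''$ by the sum of the two weights divided by $x'\vee x''$.

\emph{Rule \eqref{R1}.} By \eqref{b1}, $\eta F$ has weight $|x|^{-\kappa}\cdot|x|s(x)^2$. By \eqref{b1} and \eqref{s}, $\Delta\eta$ and $\Delta\bar\eta$ have weight at most $s(x)^2$. So by \eqref{b2}, $S(t)$ has weight $R(|t|)^{1-\kappa}/|t|$. Now \eqref{cauchy} gives the weight $|R(z)|^{-\kappa}$, which is better than required.

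\emph{Rule \eqref{R2}.} Put $m=x'\vee y$ and $\hat s(x)=|x|s(x)\gtrsim|x|^{4\kappa}$. By \eqref{cauchy} it suffices to bound the first fraction by $m^{-3\kappa}$ times the weights of the other fields. The term $\eta U/H_0$ has weight $|x'|^\kappa/m$. The term $\delta_{x',y}\eta/H_0$ has weight
\[
\frac{s(y)^2}{|x'|\,m\,s(m)^2}\lesssim m^{-4\kappa}.
\]
If $\delta_{x',y}$ hits an argument $x''$ of a trace, the tuple is of type 2 and $y$ is bounded. The product $\prod s(x_i)$ of that trace is then multiplied by at most
\[
\frac{s(x'\wedge x'')}{(x'\vee x'')\,|x'|s(x')^2}\lesssim\frac{s(x'')}{\hat s(x')\hat s(x'')}.
\]
This suffices for a long trace. For $f(x'',y'')$ the product is $s(x'')$, and we must divide by $|U_0|\asymp s(x'')^2$. What remains is $1/(\hat s(x')\hat s(x''))$, which suffices as well.

\emph{Rule \eqref{D3}.} All $y$-arguments are bounded and $|U_0(x,y)|\lesssim s(x)$. Hence splitting and merging preserve $\prod s(x_i)$. When $\delta_w$ hits $f(x'',y'')$, the extra factor is $s(x'')/(|x''|s(x'')^2)=1/\hat s(x'')\lesssim\mathsf w(f)$.
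\end{proof}

\textbf{III.} Define the \emph{level} of $\lb I\rb_g$ as $2g+2|I|-2-o(I)$. It is non-negative, except for the three brackets that were set to zero. By Lemma \ref{count}, the levels of the factors in any term of \eqref{recursion} add up to at least $\frac15$ less than the level of the left hand side. So the recursion terminates, and $|\lb I\rb_g|\lesssim\mathsf w(I)$ for admissible $I$.

\begin{theorem}\label{expansion}
Let a finite regular curve belong to $\hbar\sum_p\delta_{E_p}$, with $\hbar\le\hbar_0$. For every admissible $I$ and every $q\ge0$ we have, on each $D_j$ with $j>4$,
\[
\Big|\E[I]-\sum_{g:\ {\rm level}<q}\hbar^{2g+2|I|-2}\lb I\rb_g\Big|\lesssim\hbar^{o(I)+q}\,\mathsf w(I).
\]
\end{theorem}

\begin{proof}
For $q=0$ this follows from Proposition \ref{apriori}(b), \eqref{Mbound}, Corollary \ref{eta} and H\"older's inequality. Assume the claim for $q$ and all admissible tuples. Passing from moments to cumulants in the rule for $\phi$ gives
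\[
\E[\phi;I]=\E[Q_\phi;I]+\hbar^2\sum_{\psi\in I}\E[\mathcal D_\phi\psi;I\setminus\psi]+O\big(e^{-c'/\hbar}\,\mathsf w(\phi,I)\big).
\]
Products are expanded by
\[
\E[\phi_1\phi_2;I]=\E[\phi_1;\phi_2;I]+\sum\E[\phi_1;I_1]\,\E[\phi_2;I_2].
\]
Insert the induction hypothesis into every factor. By Lemma \ref{count}, the remainders contribute $O(\hbar^{o(\phi,I)+q+1/5}\mathsf w(\phi,I))$. Every lower power of $\hbar$ involves only factors of level less than $q$, so its coefficient is the right hand side of \eqref{recursion}. This proves the claim for $q+\frac15$.
\end{proof}

\section{Complete Solution of the LSZ Model}\label{complete}

For boundaries $w_1,\dots,w_b$ of lengths $2\ell_\beta$ we define
\begin{equation}\label{Gg}
G^{(g)}(w_1|\dots|w_b)=\lambda^{2g+2b-2}(-\lambda)^{\sum_\beta(\ell_\beta-1)}\lb M(w_1);\dots;M(w_b)\rb_g ,
\end{equation}
where $M=U_0(1+f)$ if $\ell=1$.

\begin{proof}[Proof of Theorem \ref{main}]
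Take $c_0=1/9$ and $V_0\ge\max(400,1/(\pi\hbar_0))$. Part (a) follows from Proposition \ref{exist}.

For (b), consider a convergent sequence of curves. The contours $\gamma_j$ do not depend on the curve. The kernels of the recursion converge by Lemma \ref{planar}, and the measures $\rho$ converge vaguely. We argue by induction on the level. The contour integrals converge by dominated convergence, since the majorants in \eqref{cauchy} decay with a uniform power. In $F$, the part $e>e_*$ of the integral is smaller than the bound \eqref{b1} by a factor $e_*^{-2\kappa}$, so $F$ converges too. Hence all brackets converge to those of the limit curve.

For (c), combine Proposition \ref{dual} with Proposition \ref{apriori}(a),(d) and H\"older's inequality. A Taylor coefficient of $\Z(J)/\Z(0)$ of degree $2k$ differs from the $\E$-expectation of the corresponding coefficient of \eqref{expdet} by $O(V^ke^{-c/\hbar})$. The same then holds for the logarithms. Since $1/\hbar\ge\pi V$, this error is smaller than any power of $1/V$. The logarithm of the $\E$-expectation of \eqref{expdet} is
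\[
\sum_{b\ge1}\frac{V^b}{b!}\sum_{\mathbb J_1,\dots,\mathbb J_b}\E[M(w_1);\dots;M(w_b)]\prod_\beta\frac{(-\lambda)^{\ell_\beta-1}\mathbb J_\beta}{\ell_\beta}.
\]
Now apply Theorem \ref{expansion} with $\hbar=\lambda/V$.
\end{proof}

\begin{corollary}\label{limit}
After enlarging $V_0$, fix $V\ge V_0$. The laws of $\Phi/\sqrt Z$ are tight on $\mathbb C^{\mathbb N\times\mathbb N}$ as $\Lambda\to\infty$. Every limit point is non-Gaussian and satisfies Theorem \ref{main}(c), with $G^{(g)}$ computed from $R_{V,\infty}$.
\end{corollary}

\begin{proof}
All moments are bounded uniformly in $\Lambda$. This gives tightness, and the moments converge along any convergent subsequence. Let $0$ be the index with $E_0=1$. The coefficient of $|J_{00}|^4$ in $\log\Z$ is $-\frac12V\lambda\big(\lb M(1,1,1,1)\rb_0+O(\hbar)\big)$. By \eqref{D3} and \eqref{U0},
\[
\lb M(1,1,1,1)\rb_0=\partial_x\partial_y\log U_0(1,1)=\frac1\pi\int_{\Omega^c}\frac{dA}{|1-\zeta|^4}\ge\frac14 ,
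\]
because $\Omega^c$ contains the left half-plane. So the fourth cumulant of $\Phi_{00}/\sqrt Z$ stays away from zero.
\end{proof}

\section{Cross Checks}\label{cross}

\subsection{Recovering Topological Recursion}

\begin{proposition}\label{TR}
For a finite curve, the functions $Z^{\sum\ell_\beta}G^{(g)}$ and, for $2g+k>2$, the functions $(-1)^k\lambda^{2g+k-2}\lb\eta(x_1);\dots;\eta(x_k)\rb_g$ are the analytic continuations of the genus $g$ Feynman series $G^{(g)}$ and $\Omega_{g,k}$ of \cite{BH} with $\tilde E=E$. In particular, the latter obey TR.
\end{proposition}

\begin{proof}
Suppose that the weights of $\rho$ are commensurable. Then we may let $\hbar\to0$ at fixed curve by multiplying the multiplicities. By Theorem \ref{expansion} the brackets are the coefficients of an asymptotic expansion. So they satisfy \eqref{D1}, \eqref{D0} and \eqref{D3} genus by genus. The brackets are analytic in the positions and weights of the atoms of $\nu$, including at weight zero. Hence these equations hold for all finite curves. They are the Dyson-Schwinger equations of \cite[Secs.~3, 5]{BH}, and these determine their solution as a power series in $\lambda$.
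\end{proof}

The argument also shows that the brackets do not depend on the choices in Definition \ref{rec}.

As an example we compute $\lb\eta(R(z));\eta(x_1)\rb_0$ with $x_1=R(z_1)$. Put $\mathcal U(t)=\partial_{x_1}U_0(x_1,R(t))$, continued to a rational function of $t$. By \eqref{pl}, the terms $S$ and $\bar S$ contribute
\[
\frac{R'(t)}{(R(t)-x_1)^2}+\frac{\mathcal U(-t)}{\mathfrak g(t)}\qquad\text{and}\qquad\frac{\mathcal U(t)}{\mathfrak g(t)}.
\]
The two terms with $\mathcal U$ cancel in \eqref{R1}, just as $\varpi$ did. The first term gives the Bergman kernel:
\[
\lb\eta(R(z));\eta(R(z_1))\rb_0=\frac1{R'(z)R'(z_1)(z-z_1)^2}-\frac1{(R(z)-R(z_1))^2}.
\]
By the convergence proved in Sec.~\ref{complete}, this formula also holds for the hypergeometric curve.

\subsection{Perturbation Theory}

For $\nu=0$ we have $R(z)=z$, $U_0=2/(x+y)$ and $H_0=2$. The recursion gives
\begin{gather*}
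\lb f(x,y);\eta(x')\rb_0=\frac1{(x+y)(x'+y)^2},\\
\lb f\rb_1=\frac1{(x+y)^4},\qquad\lb f\rb_2=\frac{21}{(x+y)^8}.
\end{gather*}
The numbers $1$ and $21$ count the smallest rooted bipartite quadrangulations of genus one and two. They agree with \cite[Table 1]{BH}.

\section{Discussion and Outlook}

The initial data of TR and its splitting of surfaces survive on four-dimensional Moyal space. The residues at ramification points give way to integrals along one contour. No divergence appears beyond the planar sector, and the genus expansion determines the correlation functions up to errors smaller than any power of $1/\theta$. Three questions remain open here.
\begin{enumerate}
\item \emph{Summability.} We have not tracked the growth of the constants with $K$. We therefore prove neither Borel summability nor uniqueness of the limit measure in Corollary \ref{limit}. Small $V$ and $\lambda>1/\pi$ are not covered.
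\item \emph{Unequal external fields.} The positivity of \eqref{gin} requires $\tilde E=E$. For two different fields the dual weight is complex, and the a priori bounds need another proof.
\item \emph{Hermitian fields.} It would be interesting to find an analogue of \eqref{R1} for the equivariant recursion of \cite{HLW}.
\end{enumerate}

\appendix

\section{Solution of the Planar Sector}\label{appA}

\subsection*{Proof of Lemma \ref{geom}}

The divided difference of $R$ is
\[
Q(z,w)=\sigma+\int\frac{d\nu(t)}{(t+z)(t+w)} .
\]
If the lemma fails, there are curves and points with $\Re z,\Re w\ge-o(m)$ along which $m|Q|/R(m)$ tends to $0$ or $\infty$. The function $R(m\,\cdot)/R(m)$ is an average of $z(1+t)/(t+z)$ over $t\in[1/m,\infty]$ with respect to a probability measure. A subsequence therefore converges. By \eqref{growth} the limit measure has no mass at $t=0$.

Suppose that $m\to\infty$ and $w/m\to0$. Then $R(w)=o(R(m))$ by \eqref{growth}, and the quotient has a finite non-zero limit. The case $z/m\to0$ is the same. In all other cases the limit is the divided difference of the limit function at two points of the closed right half-plane. Its terms then have arguments in $[0,\pi)$, in $(-\pi,0]$ or in $(-\frac\pi2,\frac\pi2)$, so they cannot cancel. This is a contradiction. \qed

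\begin{lemma}\label{pot}
Put $u(x)=|x|^2-2\Re\int_0^xY_0$ on $\Omega$ and $u=0$ on $\Omega^c$. Then $\nabla^2u=4\cdot1_\Omega-4\pi\rho$, and $u(x)\gtrsim\dist(x,\partial\Omega)^2$ on $\Omega$.
\end{lemma}

\begin{proof}
Since $R$ belongs to $\rho$, we have $\bar\partial Y_0=\pi\rho$ in $\Omega$. On $\partial\Omega$ both $u$ and $\partial u=\bar x-Y_0$ vanish. This gives the Laplacian. For $z=\xi+i\tau$ with $0<\xi\le\epsilon(1+|\tau|)$, Lemma \ref{geom} and Cauchy's estimate give
\[
\partial_\xi u(R(z))=2\Re\big[(R(\bar z)-R(-z))R'(z)\big]=4\xi|R'(i\tau)|^2(1+O(\epsilon)).
\]
This proves the lower bound in $\Omega\setminus D_j$ for a small $j>0$. In particular $u\gtrsim|x|^2$ on $\partial D_j$. For $\Re z,\Im z>0$ we have
\[
\partial_{\Im x}u=2\Im(R(z)+R(-z))=2\Im z\int\big(|t+z|^{-2}-|t-z|^{-2}\big)d\nu\le0 .
\]
The domain $D_j$ lies in a sector. So from any $x\in D_j$ we reach $\partial D_j$ by moving vertically away from the real axis. On the way $u$ decreases and $|x|$ increases.
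\end{proof}

\subsection*{Proof of Proposition \ref{exist}}

\emph{Uniqueness.} We use the two-phase argument of \cite{ACF}. Let two curves belong to $\rho$, and put $\psi=u_1-u_2$. This function is $C^1$, even in $\Im x$, and zero in the left half-plane. By Lemma \ref{pot} its positive and negative parts $\psi_\pm$ are subharmonic. Since $u_i\ge0$, $u_i(0)=0$ and $\nabla^2u_i\le4$, the mean of $u_i$ over $|x|<t$ is $O(t^2)$. Hence $\psi_\pm=O(|x|^2)$, and by Caccioppoli's inequality
\[
I_\pm(t)=\int_{|x|<t}|\nabla\psi_\pm|^2=O(t^4).
\]

Suppose that both parts are non-zero. For large $t$ let $l_\pm$ be the largest angle of an arc of $|x|=t$ on which $\psi_\pm>0$. Green's formula and Wirtinger's inequality give $tI_\pm'/I_\pm\ge2\pi/l_\pm$. For one of the two signs no arc meets the real axis, so its arcs come in pairs. Thus $2l_++l_-\le\pi$ or $l_++2l_-\le\pi$. It follows that
\[
2\pi/l_++2\pi/l_-\ge2(1+\sqrt2)^2>8,
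\]
which contradicts $I_+I_-=O(t^8)$.

So we may assume $\psi\ge0$. Then $\Omega_2\subset\Omega_1$, and $\psi$ is harmonic in $\Omega_2$. It vanishes with its gradient at the smooth boundary point $0$. By Hopf's lemma $\psi=0$ on $\Omega_2$, which forces $\Omega_1=\Omega_2$. Both $R_i$ map the right half-plane conformally onto this domain and fix $0$ and $1$. So $R_1=R_2$.

\emph{Regularity.} Let $\Lambda<\infty$ and $\delta=V^{-1/2}\le\frac1{20}$. We normalise $\sigma=1$ instead of $R(1)=1$; the two conventions differ by a rescaling of $z$. Let $R$ belong to $\rho_{V,\Lambda}$, not yet assumed regular. Put $\varepsilon_m=R^{-1}(e_m)$ and $\beta=zR'/R$. Termwise, $\beta\ge\frac12$ on $(0,\varepsilon_0]$. Suppose that $z_*$ is the first point with $\beta(z_*)=\frac19$. For $z\le z_*$,
\[
R(z)\le4zR'(z_*)+\sum_{\varepsilon_m\le z_*}\lambda\delta(e_m-1+\delta)F_z(e_m),\qquad F_z(R(t))=\frac z{t(t+z)R'(t)} .
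\]
We have $0\le-tR''\le2R'$. Together with $\beta\ge\frac19$ this gives $|\partial_e\log F_z|\le18/e$ for $e\le R(z_*)$. For $e\in[e_m-\delta,e_m]$ we also have
\[
e(e/e_m)^{18}\ge e_m-19\delta\ge e_m-1+\delta .
\]
So the $m$-th term is at most $\lambda\int_{e_m-\delta}^{e_m}eF_z(e)\,de$. Since $\lambda\le1/\pi$,
\[
R(z)\le4zR'(z_*)+\frac1\pi\int_0^{z_*}\frac{zR(t)\,dt}{t(t+z)} .
\]
Let $A$ be the maximum of $R(z)/\sqrt z$ on $(0,z_*]$. The last term is at most
\[
A\sqrt z\,\big(1-\tfrac2\pi\arctan\sqrt{z/z_*}\big)\le A\sqrt z-Az/(2\sqrt{z_*}).
\]
At the maximum point we obtain $A\le8\sqrt{z_*}R'(z_*)$. Hence $\beta(z_*)\ge\frac18$, a contradiction. So $\beta>\frac19$ everywhere.

\emph{Existence.} Let $\rho_m$ be the weight of $e_m$. Given $\varepsilon_m,\varrho_m>0$, form $R$ with $\sigma=1$ and $\nu=\sum\rho_m\varrho_m\delta_{\varepsilon_m}$. We need a fixed point of
\[
(\varepsilon_m,\varrho_m)\mapsto\big(R^{-1}(e_m),\,1/R'(R^{-1}(e_m))\big).
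\]
This map is continuous, and it is constant for $\lambda=0$. At a fixed point we have $\varepsilon_m\le e_m$ and $\varepsilon_m/e_m\le\varrho_m\le1$. At $z=100\,\varepsilon_{\max}$ we have $R/9\le zR'\le z+R/100$, so $\varepsilon_{\max}\ge e_{\max}/1000$. By \eqref{growth}, $\varepsilon_0\ge\varepsilon_{\max}e_{\max}^{-9}$. Thus the fixed points for all couplings in $[0,\lambda]$ lie in one compact set. The Brouwer degree gives a solution.

\emph{Limits.} The curves with $c_0=\frac19$ form a compact family, and the relation of belonging passes to limits. With uniqueness, this gives $R_{V,\infty}$ and the convergence as $\Lambda\to\infty$. For $V,\Lambda\to\infty$ the measures tend to $\lambda(e-1)\,de$ on $[1,\infty)$. By \cite{GHW2}, the function $\mathcal J(x)=x\,{}_2F_1(\alpha,1-\alpha;2;-x/2)$ solves
\[
\mathcal J(x)=x-\lambda x^2\int_0^\infty\frac{\mathcal J(t)\,dt}{(t+2)^2(t+2+x)} .
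\]
It is positive for $x>0$ and is $o(x)$ at infinity. Hence \eqref{hyp} has $\sigma=0$ and $d\nu=\lambda(R(t)-1)\,dt$, so it belongs to the limit measure. It is regular because $zR'/R$ is positive and tends to $1$ at zero and to $1-\alpha$ at infinity. \qed

\subsection*{Proof of Lemma \ref{planar}}

The product formulae below are those of \cite{GHW1,BH}. Let $\rho$ have $d$ atoms, at the points $e_k$. Then $R$ has degree $d+1$, and $Y_0(x)=2L-x+O(x^{-2})$. Put
\[
\hat P(x,y)=\frac{\prod_{R(z)=x}(y-R(-z))}{\prod_k(y-e_k)} .
\]
The map $z\mapsto(R(z),R(-z))$ is birational, because the simple pole at $z=\infty$ is the only common pole. After clearing denominators, $\hat P$ is therefore the irreducible equation of its image. The image is invariant under $x\leftrightarrow y$ and $\hat P(x,x)\not\equiv0$, so $\hat P$ is symmetric.

Let $y=R(w)$ with $\Re w\ge0$. By Lemma \ref{geom}, the other preimages $\hat w^i$ of $y$ lie outside $\Sigma$. So the zeros of
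\[
\hat H(x,y)=\frac{\hat P(x,y)}{x-Y_0(y)}=\frac{\prod_i(x-R(-\hat w^i))}{\prod_k(x-e_k)}
\]
lie in $D_6$. The function $\hat U=\hat H/(y-Y_0(x))$ is symmetric, holomorphic and free of zeros on $\Omega^2$. It is positive for real arguments.

Let $\mathcal Y$ equal $Y_0$ on $\Omega$ and $\bar x$ on $\Omega^c$. Then, for all $x\in\mathbb C$,
\begin{equation}\label{logH}
\partial_y\log\hat H(x,y)-\frac1{y-\mathcal Y(x)}=-\frac1\pi\int_{\Omega^c}\frac{dA}{(x-\zeta)(y-\bar\zeta)^2}.
\end{equation}
Indeed, both sides are continuous in $x$, vanish at infinity and have the same $\bar\partial$-derivative. By symmetry, $\hat U=ZU_0$ with $Z=\hat U(1,1)$, and $2x\hat U(x,x)\to1$.

The partial fraction decomposition of $\hat H$ in $x$ gives the first equation of \eqref{pl}. Comparing the two expansions of $\hat P=(y-Y_0(x))\hat H(y,x)=(x-Y_0(y))\hat H(x,y)$ at $y=\infty$ shows that the left hand side of \eqref{D0} vanishes for $Y_0,U_0$. The second equation of \eqref{pl} follows from these two, as \eqref{D2} did.

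For the first bound in \eqref{b1}, split \eqref{U0} at $|\zeta|=x\vee y$ and use \eqref{sep}. For the second, put $t=1\vee x$, so that $|U_0(x,e)|\asymp U_0(t,e)>0$. The numbers $1$ and $1/(e-v)$, $e\ge1$, lie in a sector of opening at most $\pi-c$. Hence
\[
|H_0(v,t)|\asymp\frac1Z+\int\frac{U_0(t,e)\,d\rho(e)}{e+|v|}.
\]
Up to constants, the right hand side depends only on $1+|v|$. We may therefore move $v$ to $\partial D_1$. There \eqref{pl} shows that it is $\asymp(t\vee v)s(t\vee v)^2$. This proves \eqref{b1}.

For $v\in\Omega^c$ and $y\in D_1$, equation \eqref{logH} gives $|\partial_y\log H_0(v,y)|\lesssim1/|y|$. Hence $|H_0(v,x)|\asymp|H_0(v,t)|$, which proves \eqref{b2}. Finally, $U_0$ converges by dominated convergence, and $H_0$ by \eqref{pl}, \eqref{b1} and Vitali's theorem. \qed

\begin{lemma}\label{disc}
Let $\mathbb D_n=\{|\zeta-\zeta_*|<r\}$. For a finite curve and $x,y\in\Omega$, as $n\to\infty$,
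\begin{gather*}
\zeta_*+\frac1\pi\int_{\mathbb D_n\setminus\Omega}\frac{dA}{x-\zeta}\to Y_0(x)-\int\frac{d\rho(e)}{x-e},\\
\frac1\pi\int_{\mathbb D_n\setminus\Omega}\frac{dA}{(x-\zeta)(y-\bar\zeta)}-\log r\to\log\big(ZU_0(x,y)\big).
\end{gather*}
\end{lemma}

\begin{proof}
We have $0<L-\Re R(i\tau)=O(\tau^{-2})$. So $\Omega$ is the union of $\{\Re x\geq L\}$ and a set $\mathcal B$ of finite area.

With the full disc in place of $\mathbb D_n\setminus\Omega$, the first limit is the function $\mathcal Y_\emptyset$ equal to $2L-x$ for $\Re x>L$ and to $\bar x$ otherwise. The difference $\mathcal Y-\mathcal Y_\emptyset$ vanishes at infinity and has $\bar\partial$-derivative $\pi\rho-1_{\mathcal B}$. It is therefore the Cauchy transform of this measure, which proves the first claim.

By \eqref{U0}, the second limit differs from $\log U_0$ by a constant. For $x=y\to+\infty$ the full disc gives $-\log(2x-2L)$, and $\mathcal B$ gives $o(1)$. This fixes the constant.
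\end{proof}

\section{Proof of Proposition \ref{apriori}}\label{appB}

\subsection*{The density of eigenvalues}

We use the standard potential-theoretic estimates for weighted Bergman kernels, as in \cite{AHM}. Let $\mathcal F$ be the space of entire functions with norm
\[
\|F\|^2=\int|F|^2e^{-2(\Re\zeta-L)^2/\hbar}\frac{dA}{\pi\hbar}.
\]
This is the Fock space in a different gauge. The eigenvalues of \eqref{gin} form a determinantal process. Its kernel projects onto those elements of the Ginibre space with $n+N$ particles which vanish at the $E_p$, with multiplicity. Let $p_n/\pi\hbar$ be its density and $p_n^0/\pi\hbar$ that of the Ginibre space. Then $0\le p_n\le p_n^0\le1$.

The Ginibre kernel converges locally uniformly to the error function kernel \cite{FH}. This limit is the kernel of the space $\mathcal F_+\subset\mathcal F$ of the functions
\[
\int_0^\infty e^{-(\zeta-L)t/\hbar}v(t)\,dt,\qquad\int_0^\infty|v|^2e^{t^2/2\hbar}dt<\infty .
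\]
They are bounded on every right half-plane. Conversely, by Plancherel's theorem, an element of $\mathcal F$ that is square integrable on a right half-plane lies in $\mathcal F_+$.

Imposing the zeros subtracts a kernel of rank $N$, given by a Gram matrix. Hence $p_n\to p$ locally uniformly, even after division by $\prod_p|\zeta-E_p|^2$. Here $p$ is the density of the subspace $\mathcal F_E\subset\mathcal F_+$ with these zeros. By Scheff\'e's lemma, $p_n^0-p_n$ converges in $L^1$. We claim that
\begin{equation}\label{dens}
|p-1_{\Omega^c}|\lesssim\mathcal E:=e^{-c\dist(\zeta,\partial\Omega)^2/\hbar}.
\end{equation}

Put $\varphi=(2(\Re\zeta-L)^2-u)/\hbar$. By Lemma \ref{pot}, $\varphi$ is subharmonic and $\partial\bar\partial\varphi=1/\hbar$ outside $\overline\Omega$. On $\Omega$ it equals $\sum_p\log|\zeta-E_p|^2$ plus a harmonic function, and it is bounded near infinity.

Let $F\in\mathcal F_E$ have norm one. Then $\log|F|^2-\varphi$ is subharmonic and bounded above on $\Omega$, and it is $\le0$ on $\partial\Omega$. So $p\le e^{-u/\hbar}$, which is \eqref{dens} on $\Omega$.

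Now let $\zeta\in\Omega^c$ have distance $d\ge\sqrt\hbar$ from $\partial\Omega$. Let $k$ be the normalised reproducing kernel of $\mathcal F$ at $\zeta$. Let $\chi_\zeta$ be a cutoff equal to $1$ within distance $d/2$ of $\zeta$ and supported within distance $3d/4$. H\"ormander's theorem solves $\bar\partial h=k\bar\partial\chi_\zeta$ with
\[
\int|h|^2e^{-\varphi}\le\hbar\int|k\bar\partial\chi_\zeta|^2e^{-\varphi}.
\]
The entire function $\chi_\zeta k-h$ is square integrable against $e^{-\varphi}$. It therefore has the required zeros and lies in $\mathcal F_E$. Since $u\ge0$, its squared distance from $k$ is $\lesssim e^{-d^2/4\hbar}$. As $1-p(\zeta)=\dist(k,\mathcal F_E)^2$, this proves \eqref{dens}. Part (a) follows.

By Lemma \ref{geom}, $\partial\Omega\cap\{|\zeta|\le t\}$ has length $\lesssim t$. Hence $\int_{|\zeta|\le t}\mathcal E\lesssim\sqrt\hbar\,t$ for $t\ge1$. Put
\begin{equation}\label{qn}
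q_n=p_n-1_{\mathbb D_n\setminus\Omega}=(p_n^0-1_{\mathbb D_n})-(p_n^0-p_n)+1_{\mathbb D_n\cap\Omega}.
\end{equation}
The first term has Gaussian decay away from $\partial\mathbb D_n$, and the other two converge in $L^1$. So for $h=O((1+|\zeta|)^{-2})$ we have $\limsup\int|hq_n|\lesssim\int|h|\mathcal E$.

\subsection*{Linear statistics}

Let $h$ be real and bounded, let $X_h=\sum_jh(\zeta_j)$, and let $\Pi$ be the projection defining the process. Then $\Var X_h=\|(1-\Pi)h\Pi\|_{HS}^2$. We need three estimates:
\begin{gather}
\E_n\prod\nolimits_j(1+h(\zeta_j))\le\exp\int hp_n\frac{dA}{\pi\hbar}\qquad(h\ge0),\label{had}\\
\log\E_ne^{t(X_h-\E_nX_h)}\le\tfrac12t^2e^{2|t|\|h\|_\infty}\Var X_h,\label{bd}\\
\Var X_h\lesssim\min\Big(\frac1\hbar\int h^2,\ \int|\nabla h|^2+\frac1\hbar\int h^2|q_n|\Big).\label{var}
\end{gather}

The first follows from Hadamard's inequality, and it holds for unbounded $h$ too. The second is a form of the bound of \cite{BD}. To prove it, note that the second $t$-derivative of the left hand side is the variance for the projection $\Pi_t$ onto $e^{th/2}\operatorname{ran}\Pi$, and that
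\[
(1-\Pi_t)h\Pi_t=(1-\Pi_t)e^{th/2}\,(1-\Pi)h\Pi\,e^{-th/2}\Pi_t .
\]

In \eqref{var} the first bound is $\|h\Pi\|_{HS}^2$. For the second, let $\Pi_{\mathcal F}\ge\Pi$ be the projection onto $\mathcal F$. Its kernel is Gaussian in modulus, so $\|(1-\Pi_{\mathcal F})h\Pi\|_{HS}^2\lesssim\int|\nabla h|^2$. Splitting $h$ according to whether $p_n\le\frac12$ gives
\[
\|(\Pi_{\mathcal F}-\Pi)h\Pi\|_{HS}^2\lesssim\hbar^{-1}\int h^2\min(p_n,1-p_n),
\]
and $\min(p_n,1-p_n)\le|q_n|$.

For $x\in D_2$ let $\mathfrak b_x\subset D_1$ be the disc of radius $c|x|$ around $x$. We choose $c$ so small that $\mathfrak b_x\subset D_3$ for $x\in D_4$. Let $k_x$ be smooth and equal to $1/(x-\zeta)$ outside $\mathfrak b_x$, with $|k_x|^2+|\nabla k_x|\lesssim(x\vee\zeta)^{-2}$. For $x\in D_4$, on the event $N_\chi<1$, we have $\Tr A_x=\sum_jk_x(\zeta_j)$.

By \eqref{bd} and \eqref{var}, the fluctuation of $\hbar\sum_jk_x(\zeta_j)$ is $\lesssim\hbar^{3/4}|x|^{-1/2}$ in every $L^k$. By Lemma \ref{disc}, the corresponding mean of $\eta$ tends to $\eta_0(x)=\lim\frac1\pi\int k_xq_n$. For large $x$ this limit exists and is $O(1/x)$. Indeed, the first term of \eqref{qn} is radial about $\zeta_*$, so Newton's theorem shows that its contribution is exponentially small. The other two terms converge in $L^1$. Moreover,
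\[
\int|k_x-k_1|\,\mathcal E\lesssim\sqrt\hbar\log(2+|x|).
\]
This proves (c).

For $x,y\in D_2$ put $m=x\vee y$, $k_{x,y}=k_x\overline{k_{\bar y}}$ and
\[
\Xi(x,y)=\hbar\sum_jk_{x,y}(\zeta_j)-\log(rZU_0(x,y)),\qquad\Xi_2(x,y)=\hbar^2\sum_j|k_{x,y}(\zeta_j)|^2 .
\]
By Lemma \ref{disc} and \eqref{dens}, the mean of $\Xi$ is $\lesssim\sqrt\hbar\log(2+m)/m$. Also $\int|k_{x,y}|^2\lesssim\log(2+m)/m^2$. So \eqref{bd} and \eqref{var} show that $\Xi$ and $\Xi_2$ have bounded exponential moments, and that
\begin{equation}\label{Xi}
\|\Xi\|_{L^k}\lesssim\frac{\sqrt\hbar\log(2+m)}m,\qquad\|\Xi_2\|_{L^k}\lesssim\frac{\hbar\log(2+m)}{m^2}.
\end{equation}

\subsection*{Mixed traces}

We use the Schur decomposition as in \cite{CM,BoD}. Given the eigenvalues in any order, $X$ is unitarily equivalent to a triangular matrix with independent complex Gaussian entries of variance $\hbar$ above the diagonal. Let $W_j(x,y)=1+\hbar\Tr A_xB_y$, computed for the $j\times j$ corner. Put
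\[
\tau_j(x,y)=\frac\hbar{(x-\zeta_j)(y-\bar\zeta_j)},\qquad\tau_j(x)=\tau_j(x,\bar x),\qquad\beta_j(x)=\frac{\tau_j(x)}{1+\tau_j(x)} .
\]
Adding a column $\mathbf t$ gives
\[
W_j=(1+\tau_j)W_{j-1}+\tau_j\xi_j,\qquad\xi_j=\mathbf t^\dagger B_yA_x\mathbf t-\hbar\Tr B_yA_x .
\]
The $\xi_j$ are martingale differences. Their $L^k$-norm with respect to $\mathbf t$ is $\lesssim(W_{j-1}(x,\bar x)W_{j-1}(\bar y,y))^{1/2}$.

Let $|\cdot|_k$ be the $L^k$-norm given the eigenvalues, $k\ge2$. For a martingale difference $\xi$ we have $|W+\xi|_k^2\le|W|_k^2+C_k|\xi|_k^2$. We apply this first on the diagonal and then off it, using $|1+\tau_j(x,y)|^2\le(1+\tau_j(x))(1+\tau_j(\bar y))$. The result is
\begin{gather}
|W_n(x,\bar x)|_k\le\Gamma(x):=\prod\nolimits_j(1+\tau_j(x))(1+C\beta_j(x)^2),\nonumber\\
\Big|W_n(x,y)-\prod\nolimits_j(1+\tau_j(x,y))\Big|_k^2\lesssim\Gamma(x)\Gamma(\bar y)\sum\nolimits_j\beta_j(x)\beta_j(\bar y).\label{mart}
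\end{gather}

Suppose that no eigenvalue lies in $\mathfrak b_x\cup\mathfrak b_{\bar y}$. The product in \eqref{mart} is then $rZU_0\,e^{\Xi+O(\Xi_2)}$, and the sum is at most $\Xi_2$. Moreover
\[
\Gamma(x)\le rZU_0(x,\bar x)\,e^{\Xi(x,\bar x)+C\Xi_2(x,\bar x)} .
\]
With \eqref{Xi}, \eqref{b1} and \eqref{s} we obtain
\[
\|f(x,y)\|_k\lesssim\sqrt\hbar\log(2+m)\Big(\frac1m+\frac{s(x)s(y)}{m\,s(m)^2}\Big)\lesssim\sqrt\hbar\,m^{-2\kappa}.
\]

For $x'\in D_2$ the disc $\mathfrak b_{x'}$ may contain eigenvalues. Each of them multiplies the product in \eqref{mart}, and also $\Gamma(x')^{1/2}$, by at most $C(1+|x'-\zeta_j|^{-1})$. Each adds $O(\hbar(x'\vee y)^{-2})$ to the sum. By \eqref{had} and \eqref{dens}, these extra factors are bounded in $L^{7/4}$. H\"older's inequality gives the second bound of (b).

\subsection*{The determinant}

Let $\mathcal P$ be the set of indices in the monomial, and restrict $J$ and $\mathbf A$ to it. Let $\mathsf e_k$ denote the $k$-th elementary symmetric function of the eigenvalues. The part of degree $2k$ of the determinant is a trace on the $k$-th exterior power. By Cauchy-Schwarz it is at most
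\[
\Big(\frac\lambda{rZ}\Big)^k\|J\|^{2k}\,\mathsf e_k(\mathbf A\mathbf A^\dagger),\qquad
\mathsf e_k(\mathbf A\mathbf A^\dagger)=\sum_{\sum k_p=k}\ \prod_{p\in\mathcal P}\mathsf e_{k_p}(A_{E_p}A_{E_p}^\dagger).
\]
Fix $x=E_p$. Adding a column increases $\mathsf e_i(A_xA_x^\dagger)$ by $|x-\zeta_j|^{-2}(\mathsf e_{i-1}+\mathsf q)$. Here $\mathsf q$ is a non-negative quadratic form in $\mathbf t$ with mean $i\hbar\,\mathsf e_i$. So the conditional norms of $\sum_{i\le k_p}\hbar^i\mathsf e_i$ grow by at most a factor $1+C\tau_j(x)$.

We add the eigenvalues in $\mathfrak b_x$ last. Before they are added, the sum is at most $W^{k_p}$. This has norms $\lesssim(rZ)^{k_p}$ by the bound on $\Gamma$. It remains to bound
\begin{equation}\label{near}
\prod_{p\in\mathcal P}\ \prod_{\zeta_j\in\mathfrak b_{E_p}}\big(1+C|E_p-\zeta_j|^{-2}\big)
\end{equation}
in $L^{q'}$ for some $q'>1$.

Apply the maximum principle to $F/\prod_{p\in\mathcal P}(\zeta-E_p)$, $F\in\mathcal F_E$, on a union of discs of small fixed radius $\epsilon$ around these $E_p$. There the weight $2(\Re\zeta-L)^2$ is harmonic up to $O(\epsilon^2)$. Together with \eqref{dens} this gives
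\[
p(\zeta)\lesssim e^{-c/\hbar}\prod_{p\in\mathcal P}|\zeta-E_p|^2\qquad\text{on }\bigcup\nolimits_{p\in\mathcal P}\mathfrak b_{E_p},
\]
and the same holds for $p_n$ with $n$ large. By \eqref{had}, the product \eqref{near} is bounded in $L^{q'}$ as soon as $(q'-1)|\mathcal P|<1$. H\"older's inequality now gives the bound $(\lambda/\hbar)^k=V^k$ in $L^q$ for $1<q<q'$. This proves (d). \qed

\end{document}
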